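# Duality of higher order polar degrees by counting points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piene proved that the polar classes of order $k$ of a $k$-reflexive projective variety and of its $k$th dual variety have the same degrees, in reverse order. We prove this by an explicit bijection between two finite sets. The proof uses one dimension count and the fact that a finite nonempty linear space is a point. It needs no intersection theory and no transversality theorem.

## 1. The theorem

We work over an algebraically closed field. Write $\mathbb P=\mathbb P^n$, and let $\mathbb P^\vee$ be the dual space. A linear subspace $\Lambda$ of either space has an annihilator $\Lambda^\perp$ in the other, of dimension $n-1-\dim\Lambda$. Here $\dim\emptyset=-1$. Fix $k\ge1$. The following definitions are those of [Pi22, §3].

Let $X\subset\mathbb P$ be an irreducible projective variety of dimension $m$, possibly singular. Over a dense open set $U\subset X$ the $k$-jet map has constant rank. There the $k$th osculating spaces $\operatorname{Osc}_xX$ form a projective subbundle of $U\times\mathbb P$, with fibres of dimension $m_k\ge m$. Assume $m_k<n$, and put
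$$C(X)=\overline{\{(x,y): x\in U,\ y\in(\operatorname{Osc}_xX)^\perp\}}\subset\mathbb P\times\mathbb P^\vee .$$
The set under the bar is a projective bundle over $U$ and is closed in $U\times\mathbb P^\vee$. So $C(X)$ is irreducible, its fibre over $x\in U$ is exactly $(\operatorname{Osc}_xX)^\perp$, and its dimension is
$$d=m+n-1-m_k,\qquad m\le d<n .$$

The *$k$th dual variety* $Y=X^{(k)}$ is the image of $C(X)$ in $\mathbb P^\vee$. Put $m'=\dim Y$. The *$k$th dual defect* is $\delta=d-m'\ge 0$. The variety $X$ is *$k$-reflexive* if $C(X)=C(Y)$ after the two factors are interchanged.

For $0\le i\le m$ and a linear space $L\subset\mathbb P$ of codimension $m_k-i+2$, the *$i$th polar locus of order $k$* is
$$M_i(X,L)=\overline{\{x\in U:\dim(\operatorname{Osc}_xX\cap L)\ge i-1\}} .$$
For general $L$, its class as an $(m-i)$-cycle is the polar class $[M_{k,i}]$. Write $\mu_i(X)=\deg[M_{k,i}]$. This is the sum of the degrees of the $(m-i)$-dimensional components of $M_i(X,L)$. Our proof will also show that this number does not depend on the general $L$. Note that $\mu_0(X)=\deg X$. Set $\mu_i(X)=0$ for $i<0$ and for $i>m$.

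**Theorem.** *Let $X$ be $k$-reflexive, and let $Y=X^{(k)}$.*

**(a)** *For every integer $j$,*
$$\mu_j(Y)=\mu_{m-\delta-j}(X).$$
*In particular, $\deg Y=\mu_{m-\delta}(X)$, and $\mu_i(X)=0$ for $i>m-\delta$.*

**(b)** *Let $i,j\ge0$ with $i+j=m-\delta$. Let $(A,B)$ be a general pair of linear spaces $A\subset\mathbb P$, $B\subset\mathbb P^\vee$ of codimensions $m-i$ and $m'-j$. Then*
$$x\mapsto(\operatorname{Osc}_xX)^\perp\cap B,\qquad y\mapsto(\operatorname{Osc}_yY)^\perp\cap A$$
*are mutually inverse bijections between the finite sets $A\cap M_i(X,B^\perp)$ and $B\cap M_j(Y,A^\perp)$.*

In characteristic $0$, part (a) is Piene's theorem [Pi22, Theorem 6].

## 2. Earlier proofs, and what is new

For $k=1$ the duality goes back to Piene [Pi78] and Urabe [Ur81]. The standard proof is Kleiman's [Kl86, Proposition (3), p. 187, and Theorem (4), p. 189]. It identifies the polar degrees with the coefficients of the class of the conormal variety, which is shared by $X$ and its dual. Reading these coefficients as numbers of points is also standard; see [Ko21, §4], [DGS23, §2] and [BKS24, Chapter 4].

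For general $k$, the simplest proof I know of is Piene's adaptation of this argument [Pi22]. The recent treatment of higher order polar classes in [DRS25, §3] builds on her paper. Her proof has four ingredients.

1. The polar classes are well defined and are push-forwards of Chern classes from a higher Nash transform. This is [Pi22, Theorem 2], proved by reference to [Pi78].
2. A polar locus is, as a set, the projection of a linear section of $C(X)$. This is [Pi22, Proposition 5].
3. That equality of sets is promoted to an equality of cycle classes. This requires control of the components and multiplicities of the section and of the degree of its projection, or else a Chern–Segre class computation based on (1).
4. The projection formula expresses both degrees as one intersection number on $C(X)$.

I keep the idea of using the symmetry of $C(X)$. I also keep the linear algebra behind (2), which is reproved below as the identity $(*)$.

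The simplification is to **cut $C(X)$ down to a finite set before projecting it**. The fibres of the projection are then finite linear spaces, so the projection is injective. The degrees can therefore be compared as cardinalities, and we never need to know whether an intersection with $C(X)$ is transverse. Ingredients (1), (3) and (4) all disappear.

What is new is this proof, not statement (a) in characteristic $0$. The proof also gives the bijection (b), and it works in every characteristic, with the polar loci taken reduced as above.

## 3. The proof

We use two textbook facts.

**Fibres.** Let $f:I\to G$ be a morphism of irreducible varieties of the same dimension, and let $I^\circ\subset I$ be dense and open. Over a dense open subset of $G$, the fibres of $f$ lie in $I^\circ$ and all have the same finite number of points.

Indeed, $f(I\setminus I^\circ)$ is not dense, for dimension reasons. The number of points is $0$ if $f$ is not dominant, and otherwise it is the separable degree of $f$. See [Ha92, Proposition 7.16], or [Sp98, Theorem 5.1.6] for arbitrary characteristic.

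**Degree.** Suppose that a closed set $M\subset\mathbb P$ meets a general linear space of codimension $r$ in exactly $N<\infty$ points. Then $\dim M\le r$, and the degrees of the $r$-dimensional components of $M$ add up to $N$. This is the classical definition of degree [Ha92, Lectures 11 and 18].

The following lemma does not assume reflexivity.

**Lemma.** *Let $r,s\ge0$ with $r+s=d$. For a general pair $(A,B)$ of linear spaces $A\subset\mathbb P$, $B\subset\mathbb P^\vee$ of codimensions $r$ and $s$, the set*
$$S=C(X)\cap(A\times B)$$
*lies over $U$ and has exactly $\mu_{m-r}(X)$ points. If $r\le m$, the first projection $p$ maps $S$ bijectively onto $A\cap M_{m-r}(X,B^\perp)$.*

*Proof.* Let $G$ be the product of Grassmannians parametrizing the pairs $(A,B)$, and let
$$I=\{(x,y,A,B)\in C(X)\times G:\ x\in A,\ y\in B\}.$$
This is a bundle over $C(X)$ whose fibre is a product of two Grassmannians, of codimension $r+s=d$ in $G$. Hence $I$ is irreducible and $\dim I=\dim G$. The fibre of $I$ over $(A,B)$ is $S$. So for all $(A,B)$ in a dense open set $\Omega\subset G$, the set $S$ lies over $U$ and has the same finite number $N$ of points.

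If $r>m$, a general $A$ misses $X$, so $N=0=\mu_{m-r}(X)$. Assume now that $i=m-r\ge0$, and let $(A,B)\in\Omega$. The space $B^\perp$ has codimension $n-s+1=m_k-i+2$, so $M=M_i(X,B^\perp)$ is defined. For $x\in U$, the dimension formula for a span gives
$$\dim(\operatorname{Osc}_xX\cap B^\perp)=n+i-2-\dim\langle \operatorname{Osc}_xX,B^\perp\rangle=i-1+\dim\big((\operatorname{Osc}_xX)^\perp\cap B\big).\tag{$*$}$$
Thus $x\in U$ satisfies the polar condition exactly when it lies in the closed set
$$Z=p\big(C(X)\cap(\mathbb P\times B)\big).$$
It follows that $Z\cap U\subset M\subset Z$. Since $A\cap Z=p(S)$ is contained in $U$, we get $A\cap M=p(S)$.

The fibre of $S$ over a point $x\in p(S)$ is the linear space $(\operatorname{Osc}_xX)^\perp\cap B$. It is finite and nonempty, so it is a single point. Hence $p:S\to A\cap M$ is a bijection, and $A\cap M$ has $N$ points.

Finally, fix any $B$ in the projection of $\Omega$, which is dense and open. The spaces $A$ with $(A,B)\in\Omega$ form a dense open set, and each meets $M_i(X,B^\perp)$ in $N$ points. By the definition of degree, $\mu_i(X)$ is well defined and equals $N$. ∎

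*Proof of the Theorem.* Given $j$, put $r=\delta+j$ and $s=m'-j$, so that $r+s=d$.

Suppose that $r,s\ge0$, and take a general pair $(A,B)$ of codimensions $r,s$. Since $C(X)=C(Y)$, the Lemma for $X$ and the Lemma for $Y$ count the same set $S$. Therefore
$$\mu_{m-\delta-j}(X)=\mu_{m-r}(X)=\#S=\mu_{m'-s}(Y)=\mu_j(Y).$$
If $r<0$, then $j<0$ and $m-r>m$. If $s<0$, then $j>m'$ and $r>d\ge m$. In both cases the two sides of (a) vanish by convention. Taking $j=0$, and then $j<0$, gives the last two assertions of (a).

In (b) we have $0\le j\le m-\delta\le m'$, so $0\le r\le m$ and $0\le s\le m'$. By the Lemma, the two projections are bijections
$$A\cap M_i(X,B^\perp)\ \longleftarrow\ S\ \longrightarrow\ B\cap M_j(Y,A^\perp).$$
The partner of $x$ in $S$ is $(\operatorname{Osc}_xX)^\perp\cap B$, and the partner of $y$ is $(\operatorname{Osc}_yY)^\perp\cap A$. ∎

## 4. Two remarks

Neither remark is used in the proof.

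**Working with sets loses nothing.** As in [Pi22], we defined the polar loci as closed sets. In characteristic $0$, giving them their determinantal scheme structure over $U$ yields the same cycles. Here is the standard reason.

The case $i=0$ is trivial, so let $i\ge1$. Let $L$ be defined by a tuple $\lambda$ of $e=m_k-i+2$ linear forms. Restricting them to the cone over $\operatorname{Osc}_xX$ gives an $e\times(m_k+1)$ matrix. The polar condition says that this matrix lies in the variety $D$ of matrices of rank less than $e$, which is integral of codimension $i$.

For fixed $x$, the matrix depends linearly and surjectively on $\lambda$. So, locally over $U$, the scheme of pairs $(x,\lambda)$ satisfying the polar condition is the product of $U$, $D$ and an affine space. It is therefore integral of codimension $i$. Its fibre over a general $\lambda$ is empty or of pure dimension $m-i$, and in characteristic $0$ it is generically reduced by generic smoothness.

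**Where reflexivity enters.** Reflexivity makes the general fibres of the second projection of $C(X)$ linear. Without it, even the formula for $\deg Y$ can fail.

For example, work in characteristic $0$ with $k=2$, and let $X\subset\mathbb P^6$ be the surface parametrized by
$$(1:t:t^2:t^3:u:tu:u^2).$$
Up to a scalar, the only combination of these monomials that vanishes to order at least $3$ at $(t_0,u_0)$ is $(t-t_0)^3$. So $d=2$, the dual $Y$ is a twisted cubic, and $\delta=1$. A general hyperplane $B$ meets $Y$ at three values of $t_0$, and $M_1(X,B^\perp)$ is the union of the three conics $t=t_0$. Hence $\mu_1(X)=6$, while $\deg Y=3$. The set $S$ has six points, as the Lemma says, but it maps two-to-one onto $B\cap Y$.
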